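\documentclass[11pt,reqno,twoside]{amsart}
\usepackage[margin=3.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bvarphi}{\bm{\varphi}}
\newcommand{\bGa}{\mathbf{\Gamma}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}

\title[A short proof of the weak Minnaert resonance]{A short proof of the weak Minnaert resonance\\ for bubbles in soft elastic materials}
\author{Claude}
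\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An air bubble in a soft solid responds strongly to waves much longer than its diameter. Li, Liu and Zou proved that a three-dimensional bubble of any shape has such a Minnaert resonance in a weak sense: the boundary integral operator of the acoustic-elastic system has an approximate null vector. We give a short proof of their theorem, with the same hypotheses and the same error bound. It consists of the divergence theorem and the Fredholm alternative, and it involves no asymptotic expansion. The argument also applies to planar bubbles of any shape.

\medskip
\noindent{\bf Keywords:}~~Minnaert resonance, soft elastic material, layer potentials, Fredholm alternative.

\noindent{\bf 2020 Mathematics Subject Classification:}~~35B34, 35J05, 47G40, 74F10
\end{abstract}

\maketitle

\section{Introduction}

A gas bubble in a liquid resonates at a wavelength far greater than its size \cite{M}. Ammari, Fitzpatrick, Gontier, Lee and Zhang \cite{AFGLZ} justified this rigorously for general shapes by means of layer potentials, and an effective medium theory for many bubbles followed in \cite{AZ}. In experiments the liquid is often replaced by a soft solid, which keeps the bubbles in place \cite{LB}. The resonance survives, although its frequency now depends on the shear modulus \cite{AR,CTL}.

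The mathematical study of the solid case is due to Li, Liu and Zou \cite{LLZ}. Let $k$ be the rescaled frequency, $\delta$ the density contrast and $\mu$ the relative shear modulus, all of them small. The main result \cite[Theorem 4.1]{LLZ} is that, for every bounded $C^2$ domain in $\mathbb{R}^3$, the boundary integral operator of the problem maps some unit vector to a vector of size $\Ocal(\delta+\mu+|k|^2)$. This is called a weak Minnaert resonance. The proof rests on eight lemmas, which concern the densities that radiate no shear wave, the power series of four boundary operators, and the static Neumann--Poincar\'e operators. The vector is then built as a polynomial of degree four in $k$, with one solvability condition after another determining its coefficients.

Later work has taken other directions. Time-domain modal approximations \cite{CGLL} and stress concentration \cite{TDLZ} have been analysed for spherical bubbles. For bubbles of general shape in a viscous fluid, Ammari, Fu, Jing and Li \cite{AFJL} obtain exact resonances, under a non-resonance condition, from a Neumann-to-Dirichlet operator and Gohberg--Sigal theory. We know of no second proof of the theorem of \cite{LLZ}.

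In this paper we prove that theorem in two steps. First, the elastic single layer potential of the normal $\bnu$ is the gradient of a scalar volume potential. Its traction is therefore given by a closed formula, which is visibly $\Ocal(\mu+|k|^2)$. Second, the Fredholm alternative supplies an acoustic density that satisfies the first transmission condition exactly. We never have to compute or estimate this density, since it enters the other condition only with the small factor $\delta$.

The choice of $\bnu$ as the elastic density is taken from \cite{LLZ}, where Remark 3.1 and Lemma 3.3 show that it radiates a pure pressure wave. The static form of this fact is classical in the theory of dilating inclusions \cite{E}, and the corresponding scalar identity is used by Kang and Milton \cite{KM}. What we add is the observation that the exact traction formula and the Fredholm alternative make the expansions unnecessary. No result of \cite{LLZ} is assumed. Statement numbers in \cite{LLZ} refer to its arXiv version of November 2019.

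Section 2 fixes the notation, and Section 3 contains the assumptions and the only lemma. The theorem is proved at the beginning of Section 4. The remainder of Section 4 and all of Section 5 are supplements: they treat the enhanced resonance, planar bubbles of any shape, and the strong resonance of a disk. Section 6 gives some closing comments.

\section{Mathematical setup}

Let $D\subset\mathbb{R}^N$, $N=2,3$, be a bounded domain with $C^2$ boundary and outward unit normal $\bnu$. It contains air of density $\rho_b$ and bulk modulus $\kappa$. The surrounding solid has density $\rho_e$ and Lam\'e constants with $\tilde\mu>0$ and $N\tilde\lambda+2\tilde\mu>0$. For a frequency $\omega$ and a unit of length $L$ comparable to the size of the bubble, put
\[
\delta=\frac{\rho_b}{\rho_e},\qquad
\tau=\sqrt{\frac{\kappa/\rho_b}{(\tilde\lambda+2\tilde\mu)/\rho_e}},\qquad
k=\omega L\sqrt{\frac{\rho_b}{\kappa}},\qquad
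(\lambda,\mu)=\frac{(\tilde\lambda,\tilde\mu)}{\tilde\lambda+2\tilde\mu}.
\]
Then $\lambda+2\mu=1$, $0<\mu<1$ and $|\lambda|<1$. The pressure and shear wavenumbers are $k_p=k\tau$ and $k_s=k\tau/\sqrt{\mu}$. We allow any complex $k\neq0$ if $N=3$. If $N=2$, we take $\operatorname{Re}k>0$ and use principal branches.

In these units, the pressure $u$ and the displacement $\bu$ produced by an incident wave $\bu^i$ satisfy
\begin{equation}\label{eq:sys}
\begin{cases}
\mu\Delta\bu+(\lambda+\mu)\nabla\nabla\cdot\bu+k_p^2\bu=0 &\text{in }\mathbb{R}^N\setminus\overline D,\\
\Delta u+k^2u=0&\text{in }D,\\
k^{-2}\,\bnu\cdot\nabla u-\bnu\cdot\bu=0&\text{on }\partial D,\\
\delta\tau^2u\,\bnu+\partial_{\bnu}\bu=0&\text{on }\partial D,
\end{cases}
\end{equation}
and $\bu-\bu^i$ is outgoing. Here $\partial_{\bnu}\bu=\lambda(\nabla\cdot\bu)\bnu+\mu(\nabla\bu+\nabla\bu^t)\bnu$ is the traction.

The fundamental solution of $\Delta+z^2$ is $G^z(\bx)=-e^{\rmi z|\bx|}/(4\pi|\bx|)$ for $N=3$, and $G^z(\bx)=-\frac{\rmi}{4}H_0(z|\bx|)$ for $N=2$. We write $J_n$ and $H_n$ for the Bessel and Hankel functions of the first kind. The fundamental solution of the elastic equation in \eqref{eq:sys} is
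\begin{equation}\label{eq:Gamma}
\bGa=k_p^{-2}\big[(k_s^2\bI+\nabla\nabla)G^{k_s}-\nabla\nabla G^{k_p}\big].
\end{equation}
We use the potentials
\begin{gather*}
S^z[\varphi](\bx)=\int_{\partial D}G^z(\bx-\by)\varphi(\by)\,ds(\by),\qquad
\bS[\bvarphi](\bx)=\int_{\partial D}\bGa(\bx-\by)\bvarphi(\by)\,ds(\by),\\
V^z(\bx)=\int_DG^z(\bx-\by)\,d\by .
\end{gather*}
The Neumann--Poincar\'e operator $K^{z,*}$ is the integral operator on $\partial D$ with kernel $\bnu_{\bx}\cdot\nabla G^z(\bx-\by)$. Its elastic counterpart $\bK^*$ is the principal value operator whose kernel is the traction of $\bGa(\bx-\by)$ in $\bx$. Scalar operators act on vector fields componentwise. For $L^2$ densities, the classical jump relations \cite{AK,ABG,CK} state that
\begin{equation}\label{eq:jump}
\bnu\cdot\nabla S^z[\varphi]\big|_\pm=\big(\pm\tfrac12I+K^{z,*}\big)[\varphi],\qquad
\partial_{\bnu}\bS[\bvarphi]\big|_\pm=\big(\pm\tfrac12\bI+\bK^*\big)[\bvarphi]
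\end{equation}
almost everywhere on $\partial D$, where $+$ and $-$ denote normal limits from outside and inside.

If $u=S^k[\varphi]$ and $\bu=\bS[\bvarphi]$, the left-hand sides of the two boundary conditions in \eqref{eq:sys} are the components of $\Acal(k,\delta)[\Phi]$, where
\begin{equation}\label{eq:A}
\Acal(k,\delta)=
\begin{pmatrix}
k^{-2}\big(-\frac12I+K^{k,*}\big)&-\bnu\cdot\bS\\[1mm]
\delta\tau^2\bnu S^k&\frac12\bI+\bK^*
\end{pmatrix},
\qquad \Phi=\begin{pmatrix}\varphi\\ \bvarphi\end{pmatrix}.
\end{equation}
This is the operator of \cite[Section 3.1]{LLZ}, acting on $\Hcal=L^2(\partial D)\times L^2(\partial D)^N$. In the terminology of that paper, a \emph{strong resonance} occurs if $\Acal(k,\delta)$ has a nontrivial kernel. A \emph{weak resonance} occurs if $\|\Acal(k,\delta)[\Phi]\|_{\Hcal}\ll1$ for some $\Phi$ with $\|\Phi\|_{\Hcal}=1$.

\section{Requirements on the medium and an auxiliary result on the layer potentials}

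\subsection{Requirements on the medium}
The regime considered in \cite{LLZ} is that of a light bubble in a soft solid at low frequency:
\begin{equation}\label{eq:regime}
k=o(1),\qquad\delta=o(1),\qquad\mu=o(1),\qquad\tau=\Ocal(1).
\end{equation}
No relation between $k$, $\delta$ and $\mu$ is imposed. In particular, $k_s$ may be of any size.

\subsection{An auxiliary result}
The next lemma expresses the elastic operators, applied to $\bnu$, through scalar potentials that do not involve $k_s$.

\begin{lem}\label{lem:nu}
Let $N=2$ or $3$. Then $\bS[\bnu]=S^{k_p}[\bnu]=-\nabla V^{k_p}$ in $\mathbb{R}^N\setminus D$, and
\begin{equation}\label{eq:traction}
\big(\tfrac12\bI+\bK^*\big)[\bnu]=\lambda k_p^2V^{k_p}\bnu+2\mu\big(\tfrac12I+K^{k_p,*}\big)[\bnu]\qquad\text{on }\partial D.
\end{equation}
\end{lem}

\begin{proof}
Away from the origin, the row-wise divergence of \eqref{eq:Gamma} is
\[
\nabla\cdot\bGa=k_p^{-2}\nabla\big[(k_s^2+\Delta)G^{k_s}-\Delta G^{k_p}\big]=\nabla G^{k_p}.
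\]
For $\bx\notin\overline D$, the divergence theorem in $\by$ therefore shows that both $\bS[\bnu](\bx)$ and $S^{k_p}[\bnu](\bx)$ equal
\[
-\int_D(\nabla G^{k_p})(\bx-\by)\,d\by=-\nabla V^{k_p}(\bx).
\]
These identities extend to $\partial D$ by continuity. Outside $\overline D$, the field $\bw=\bS[\bnu]$ is a gradient, so $\nabla\bw$ is symmetric. Moreover $\nabla\cdot\bw=-\Delta V^{k_p}=k_p^2V^{k_p}$ there. Hence
\[
\partial_{\bnu}\bw\big|_+=\lambda k_p^2V^{k_p}\bnu+2\mu(\bnu\cdot\nabla)S^{k_p}[\bnu]\big|_+ ,
\]
and \eqref{eq:jump} turns this into \eqref{eq:traction}.
\end{proof}

\section{Minnaert resonances in three dimensions}

We can now prove the theorem of Li, Liu and Zou, together with its error bound.

\begin{thm}\label{thm:main}
Let $D\subset\mathbb{R}^3$ be a bounded $C^2$ domain. There is a constant $C$, depending only on $D$, such that whenever $0<|k|\le1$ and $|k|\tau\le1$, some $\Phi\in\Hcal$ with $\|\Phi\|_{\Hcal}=1$ satisfies
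\begin{equation}\label{eq:main}
\|\Acal(k,\delta)[\Phi]\|_{\Hcal}\le C\big(\delta\tau^2+\mu+|k|^2\tau^2\big).
\end{equation}
Under \eqref{eq:regime} the right-hand side is $\Ocal(\delta)+\Ocal(\mu)+\Ocal(|k|^2)$, so weak Minnaert resonance occurs.
\end{thm}

\begin{proof}
Since $\partial D$ is $C^2$, we have $|\bnu_{\bx}\cdot(\bx-\by)|\le C|\bx-\by|^2$ on $\partial D$. For $|z|\le1$, the kernels of $S^z$ and $K^{z,*}$ are thus bounded by $C|\bx-\by|^{-1}$. Being weakly singular, these operators are compact on $L^2(\partial D)$, with norms at most $C$ by Schur's test. Likewise $|V^z|\le C$ on $\overline D$.

There is a pair $(\varphi,c)\neq(0,0)$ in $L^2(\partial D)\times\mathbb{C}$ such that
\begin{equation}\label{eq:first}
\big(-\tfrac12I+K^{k,*}\big)[\varphi]=c\,k^2\,\bnu\cdot\bS[\bnu].
\end{equation}
Indeed, if the operator on the left is not injective, take $c=0$ and a nonzero $\varphi$ in its kernel. If it is injective, it is surjective by the Fredholm alternative, and we take $c=1$.

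Scale the pair so that $\Phi=(\varphi,c\bnu)$ has norm one. Then $\|\varphi\|_{L^2}\le1$ and $|c|\le|\partial D|^{-1/2}$. The first component of $\Acal(k,\delta)[\Phi]$ vanishes by \eqref{eq:first}. By \eqref{eq:traction}, the second is
\begin{equation}\label{eq:second}
\delta\tau^2S^k[\varphi]\,\bnu+c\lambda k^2\tau^2V^{k_p}\bnu+2c\mu\big(\tfrac12I+K^{k_p,*}\big)[\bnu].
\end{equation}
The three terms have $L^2$ norms at most $C\delta\tau^2$, $C|k|^2\tau^2$ and $C\mu$, which proves \eqref{eq:main}.
\end{proof}

The proof of Theorem \ref{thm:main} is complete, and nothing below is needed for it. We next show that the same $\Phi$ carries the finer information obtained in \cite{LLZ}, namely the leading term of the density and a criterion for enhanced resonance. Let $\varphi_0$ be the equilibrium density, defined by $S^0[\varphi_0]=1$ on $\overline D$. It is classical that $\varphi_0$ spans the kernel of $-\frac12I+K^{0,*}$; see \cite{AK}.

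\begin{prop}\label{prop:enh}
Let $\tau=\Ocal(1)$ and $k\to0$, and let $\Phi=(\varphi,c\bnu)$ be the unit vector constructed above. Then $\varphi=c\varphi_0+\Ocal(|k|)$, and $|c|$ is bounded away from zero. The second component of $\Acal(k,\delta)[\Phi]$ equals $c\,\mathbf{r}+\Ocal\big(|k|(\delta+\mu+|k|^2)\big)$ in $L^2(\partial D)^3$, where
\[
\mathbf{r}=\tau^2\big(\delta+k^2V^0\big)\bnu+2\mu\big(\tfrac12I+K^{0,*}\big)[\bnu].
\]
In particular, the error bound gains a factor $|k|$ if $\mathbf{r}=0$.
\end{prop}

\begin{proof}
We have $(\Delta+k_p^2)V^{k_p}=1$ in $D$. Integrating \eqref{eq:first} over $\partial D$, and using $\bS[\bnu]=-\nabla V^{k_p}$ and the divergence theorem, we get
\begin{equation}\label{eq:flux}
\int_DS^k[\varphi]\,d\bx=c\int_D\big(1-k_p^2V^{k_p}\big)\,d\bx .
\end{equation}
The kernels of $S^z$, $K^{z,*}$ and $V^z$ differ from their values at $z=0$ by $\Ocal(|z|)$, uniformly. Since $\bS[\bnu]=S^{k_p}[\bnu]$ is bounded, \eqref{eq:first} gives $(-\frac12I+K^{0,*})[\varphi]=\Ocal(|k|)$. This operator has closed range, so $\varphi=a\varphi_0+\Ocal(|k|)$ for some bounded scalar $a$. Thus $S^k[\varphi]=a+\Ocal(|k|)$ in $L^2(D)$ and in $L^2(\partial D)$, and \eqref{eq:flux} yields $a=c+\Ocal(|k|)$. The normalisation of $\Phi$ now bounds $|c|$ from below. The last two assertions follow from \eqref{eq:second} and $\lambda=1-2\mu$.
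\end{proof}

\begin{rem}
The condition $\mathbf{r}=0$ is the counterpart of the one in \cite[Proposition 4.1]{LLZ}. For the unit ball, $V^0=-1/(3|\bx|)$ outside $D$, so $(\frac12I+K^{0,*})[\bnu]=\frac23\bnu$ and
\[
\mathbf{r}=\big(\delta\tau^2+\tfrac43\mu-\tfrac13k^2\tau^2\big)\bnu .
\]
This vanishes at the known frequency $k=\sqrt{3\delta+4\mu/\tau^2}$ of \cite{AR,LLZ}.
\end{rem}

\section{Minnaert resonances in two dimensions}

The planar analysis in \cite{LLZ} is confined to the disk, because the expansions of the layer potentials contain logarithms. The construction of Section 4 needs no such restriction.

\begin{thm}\label{thm:2d}
Let $D\subset\mathbb{R}^2$ be a bounded $C^2$ domain, and let $\operatorname{Re}k>0$, $|k|\le1$ and $|k_p|\le1$. Then some $\Phi\in\Hcal$ with $\|\Phi\|_{\Hcal}=1$ satisfies
\[
\|\Acal(k,\delta)[\Phi]\|_{\Hcal}\le C\Big(\delta\tau^2+\mu+|k_p|^2\big(1+\big|\ln|k_p|\big|\big)\Big),
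\]
where $C$ depends only on $D$. Hence weak Minnaert resonance occurs under \eqref{eq:regime}.
\end{thm}

\begin{proof}
For $|z|\le1$ and $\operatorname{Re}z>0$, the kernel of $K^{z,*}$ is uniformly bounded, and
\[
G^z(\bx-\by)=\frac{\ln z}{2\pi}+\Ocal\big(1+\big|\ln|\bx-\by|\big|\big),\qquad \bx,\by\in\overline D.
\]
So $K^{z,*}$ is compact with norm at most $C$, and $|V^{k_p}|\le C(1+|\ln|k_p||)$ on $\overline D$. Choose $\Phi$ as in the proof of Theorem \ref{thm:main}. Then \eqref{eq:second} and \eqref{eq:flux} hold as before, and it remains to bound $S^k[\varphi]$. By the Cauchy--Schwarz inequality, $S^k[\varphi]=m+\Ocal(1)$ uniformly on $\overline D$, with the constant $m=\frac{\ln k}{2\pi}\int_{\partial D}\varphi\,ds$. The right-hand side of \eqref{eq:flux} is bounded, so $m$ is bounded too.
\end{proof}

For completeness, we also derive the strong resonance of the disk \cite[Theorem 5.1]{LLZ}. The separation of variables is essentially that of \cite{LLZ}, and Rouch\'e's theorem provides the root. Put $\gamma=2E_c-\rmi\pi-2\ln2$, where $E_c$ is Euler's constant.

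\begin{thm}\label{thm:disk}
Let $D$ be the unit disk, let $\tau$ stay in a compact subset of $(0,\infty)$, and let $\varepsilon=\mu+\delta\tau^2\to0$. Then strong resonance occurs at some $k=k_*(1+\Ocal(\varepsilon))$, where $k_*=o(1)$ is a root of
\begin{equation}\label{eq:root}
4(\mu+\delta\tau^2)+\lambda k_*^2\tau^2\big(\gamma+2\ln(k_*\tau)\big)=0.
\end{equation}
\end{thm}

\begin{proof}
Write $r=|\bx|$. By the addition theorem for $H_0$, we have $V^{k_p}=aH_0(k_pr)$ for $r\ge1$, with a constant $a$, and $S^k[1]=-\frac{\rmi\pi}{2}H_0(k)J_0(kr)$ for $r\le1$. For small $k$ we can therefore choose a constant $\varphi$ such that
\[
S^k[\varphi]=-a\,\frac{k\,k_pH_1(k_p)}{J_1(k)}\,J_0(kr)\qquad\text{in }D.
\]
Let $\Phi=(\varphi,\bnu)$. Lemma \ref{lem:nu} gives $\bS[\bnu]=ak_pH_1(k_pr)\,\bx/r$ for $r\ge1$. The traction of this field is $a\big(k_p^2H_0(k_p)-2\mu k_pH_1(k_p)\big)\bnu$. Hence the first component of $\Acal(k,\delta)[\Phi]$ is zero, and the second is $ak_pH_1(k_p)F\bnu$, where
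\[
F=\frac{k_pH_0(k_p)}{H_1(k_p)}-2\mu-\delta\tau^2\frac{kJ_0(k)}{J_1(k)}.
\]

Let $t$ be the small positive solution of $t^2|\ln t|=2\varepsilon$, and put $k_p=t\xi$ with $|\xi-1|\le\frac12$. For small arguments,
\[
\frac{k_pH_0(k_p)}{H_1(k_p)}=-\frac{k_p^2}{2}(\gamma+2\ln k_p)\big(1+\Ocal(t^2|\ln t|)\big),\qquad
\frac{kJ_0(k)}{J_1(k)}=2+\Ocal(t^2).
\]
As $\lambda=1+\Ocal(\varepsilon)$, it follows that $F/(2\varepsilon)=g(\xi)+\Ocal(\varepsilon)$, where
\[
g(\xi)=-1-\frac{\lambda k_p^2(\gamma+2\ln k_p)}{4\varepsilon}
=-1+\lambda\xi^2\Big(1-\frac{\gamma+2\ln\xi}{2|\ln t|}\Big).
\]
Both $F/(2\varepsilon)$ and $g$ are holomorphic in $\xi$ and tend uniformly to $\xi^2-1$. By Rouch\'e's theorem, each has exactly one zero in $|\xi-1|<\frac12$, and both zeros tend to $1$. They differ by $\Ocal(\varepsilon)$, because $g'(\xi)\to2\xi$ uniformly. The zero of $g$ gives a root of \eqref{eq:root}, and at the zero of $F$ we have $\Acal(k,\delta)[\Phi]=0$.
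\end{proof}

\section{Concluding remarks}

The weak resonance of a bubble in a soft solid comes from two facts. A uniform normal load on $\partial D$ radiates a field whose exterior traction is small, and the air can be matched to this field at a cost of order $\delta$. The proof also shows the limits of the notion: weak resonance holds at every small $k$, so it does not select a frequency. A frequency is selected by a further condition, such as $\mathbf{r}=0$ in Proposition \ref{prop:enh}. As in \cite{LLZ}, we make no claim about strong resonances of bubbles of general shape.

\end{document}
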